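\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem,url}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\free}[1]{\mathcal{F}(#1)}
\newcommand{\Lipo}[1]{\mathrm{Lip}_0(#1)}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
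\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\SL}{SL}
\numberwithin{equation}{section}

\title[Typical free spaces over metrisable spaces]{Typical Lipschitz-free spaces over metrisable spaces: isomorphic type and approximation properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a metrisable space and let $\cM^T$ be the set of its compatible metrics, with the uniform distance. Call a property of metrics typical if it holds outside a $\sigma$-porous subset of $\cM^T$. We prove that the Lipschitz-free space $\free{T,d}$ typically has the approximation property. Among bounded metrics, the bounded approximation property is typical if and only if $T$ is locally compact, and the metric approximation property is typical if and only if $T$ is compact. If $T$ is separable, locally compact and not discrete, then for a typical bounded or proper metric $\free{T,d}$ is isomorphic to Johnson's space $C_1$, and so has a Schauder basis. If $T$ is separable and not locally compact, then every isomorphism class is $\sigma$-porous.
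\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(M,d)$ be a metric space with a base point $x_0$. The real Lipschitz functions on $M$ that vanish at $x_0$, normed by their Lipschitz constants, form a Banach space $\Lipo{M}$. The point evaluations $\delta_x$, $x\in M$, generate a closed subspace $\free{M}=\free{M,d}$ of $\Lipo{M}^*$, known as the \emph{Lipschitz-free space}, or free space, over $M$. Our general reference is \cite{weaver}.

We are concerned with the approximation property (AP), its bounded and metric versions (BAP and MAP), and the existence of bases. Free spaces over countable proper metric spaces have the MAP \cite{dalet}, where \emph{proper} means that closed balls are compact. The AP can fail for the free space over a compact metric space \cite{go}, even one homeomorphic to the Cantor set \cite{hlp}. Kalton \cite{kalton} proved that free spaces over uniformly discrete spaces have the AP, and asked if they have the BAP. Smith \cite{smith} found complete discrete spaces for which the BAP fails, and a uniformly discrete example is given in the recent preprint \cite{openai}.

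Given a nonempty metrisable space $T$, let $\cM^T$ be the set of metrics that induce its topology, with the distance $\nm{d-e}_\infty\in[0,\infty]$. Ishiki \cite[Theorem 1.3]{ishiki} showed that $\cM^T$ is a Baire space. The set $\cM^T_b$ of bounded metrics is open and closed in $\cM^T$, and so is the set of proper metrics. For $\lambda\geq1$ put
\[
\cA^{T,\lambda}=\{d\in\cM^T:\free{T,d}\text{ has the $\lambda$-BAP}\}.
\]
Godefroy \cite[Problem 6.6]{godefroy} asked whether the AP fails for a residual set of metrics on the Cantor set. Talimdjioski \cite{tcantor} showed that, on the contrary, $\cA^{T,1}$ is residual in this case. Smith and Talimdjioski \cite{st} worked in the space of proper metrics on a separable locally compact space $T$. They proved that the MAP is always dense there, that it is residual if $T$ is zero-dimensional, and that the failure of the AP is dense if $T$ is uncountable. Our starting point is the theorem of Talimdjioski \cite[Theorem 1.1]{tscd} that $\cA^{T,1}$ is residual whenever $T$ is compact and strongly countable-dimensional.

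We show that the typical free space over a compact space can be identified up to isomorphism, and that it is the same for all infinite compact spaces. We also replace meagerness of the exceptional set by a quantitative condition.

\begin{definition}
A set $\cE\subseteq\cM^T$ is \emph{porous} if there are $c,\epsilon_0>0$ such that every open ball in $\cM^T$ of radius $\epsilon\leq\epsilon_0$ contains an open ball of radius $c\epsilon$ that misses $\cE$. A countable union of porous sets is \emph{$\sigma$-porous}. A statement holds for \emph{typical} $d\in\cM^T$ if it holds outside a $\sigma$-porous set.
\end{definition}

Porous sets are nowhere dense, so typical properties are residual. Let $(G_n)_n$ be a sequence that is dense, for the Banach--Mazur distance, among the nonzero finite-dimensional normed spaces, and in which each term occurs infinitely often. Johnson's space \cite{johnson72} is $C_1=(\sum_nG_n)_{\ell_1}$.

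\begin{theorem}\label{thm:compact}
Let $T$ be an infinite compact metrisable space. For typical $d\in\cM^T$, the space $\free{T,d}$ is isomorphic to $C_1$ and has a Schauder basis. It also has the MAP and, for every $\epsilon>0$, a finite-dimensional decomposition with constant less than $1+\epsilon$.
\end{theorem}

The study of complete metrics on noncompact spaces is proposed in the introduction of \cite{tscd}. The next two theorems settle the questions above for all metrisable spaces and for all separable ones, respectively. A \emph{net} in a metric space is a uniformly discrete subset from which the distance function is bounded.

\begin{theorem}\label{thm:ap}
Let $T$ be a metrisable space. The following hold for typical $d\in\cM^T$ and every net $N$ in $(T,d)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\free{T,d}$ has the AP.
\item $\free{T,d}$ has the BAP if and only if $T$ is locally compact and $\free{N,d}$ has the BAP.
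\item If $d$ is proper, then $\free{T,d}$ has the MAP.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:iso}
Let $T$ be separable, metrisable and not discrete.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that $T$ is locally compact. For typical $d\in\cM^T$, the space $\free{T,d}$ is isomorphic to $\free{N,d}\oplus C_1$ for every net $N$ in $(T,d)$, and it is isomorphic to $C_1$ if $d$ is bounded or proper.
\item Suppose that $T$ is not locally compact, and let $Z$ be a separable Banach space. For typical $d\in\cM^T$, the space $\free{T,d}$ is not isomorphic to any complemented subspace of $Z$.
\end{enumerate}
\end{theorem}

For bounded metrics the three approximation properties are thus governed by the topology of $T$ alone. In particular, we obtain the exact class of spaces for which the conclusion of \cite[Theorem 1.1]{tscd} is true.

\begin{corollary}\label{cor:bounded}
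Let $T$ be a metrisable space.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The metrics whose free space has the AP are residual in $\cM^T_b$.
\item The metrics whose free space has the BAP are residual in $\cM^T_b$ if $T$ is locally compact, and meager otherwise.
\item For each $\lambda\geq1$, the set $\cA^{T,\lambda}\cap\cM^T_b$ is residual in $\cM^T_b$ if $T$ is compact, and is not dense in $\cM^T_b$ otherwise.
\end{enumerate}
\end{corollary}

As in \cite{st,tscd}, we perturb the metric by a pseudometric built from a partition of unity. The estimates in \cite{tscd} depend on the order of the cover. We remove this dependence by weighting the partition of unity with a function much larger than its local multiplicity. The resulting projections have norm close to $1$ and are nearly flat at small scales, which leads to an $\ell_1$-decomposition. For the negative results we prove that no separable Banach space contains uniformly complemented copies of the free spaces over all countable, bounded, uniformly discrete spaces.

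Section~\ref{sec:prelim} collects notation and known facts. Section~\ref{sec:general} contains the perturbation arguments, Section~\ref{sec:lc} deals with locally compact spaces, and Section~\ref{sec:ud} constructs the uniformly discrete examples. The main results are deduced in Section~\ref{sec:proofs}.

\section{Notation and preliminary results}\label{sec:prelim}

Banach spaces are real, and $\cong$ denotes isomorphism. We write $X\prec Z$ if $X$ is isomorphic to a complemented subspace of $Z$. We say that $X$ \emph{$\lambda$-factors through} $Z$ if there are operators $U\colon X\to Z$ and $V\colon Z\to X$ with $VU=I$ and $\nm U\nm V\leq\lambda$. Thus $X\prec Z$ if and only if this holds for some $\lambda$. If it holds and $Z$ has the $\lambda'$-BAP, then $X$ has the $\lambda\lambda'$-BAP.

Write $\delta$ for the isometry $x\mapsto\delta_x$. For a Lipschitz map $g$ from $M$ to a Banach space $X$ there is a unique operator $\widehat g\colon\free M\to X$ with $\widehat g(\delta_x-\delta_y)=g(x)-g(y)$ for all $x,y$, and $\nm{\widehat g}=\Lip(g)$. For nonempty $A\subseteq M$, we identify $\free A$ isometrically with the closed span of $\{\delta_a-\delta_b:a,b\in A\}$ in $\free M$. See \cite[Theorems 3.6 and 3.7]{weaver}. Multiplying the metric by a constant does not change the isometry class of $\free M$. We will use the following known results.

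\begin{theorem}\label{thm:known}
Let $M$ be a metric space with base point $x_0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \textup{\cite[Lemma 4.2, Proposition 4.3]{kalton}} $\free M\prec(\sum_{k\in\Z}\free{M_k})_{\ell_1}$, where $M_k$ is the closed ball of radius $2^k$ about $x_0$.
\item \textup{\cite[Proposition 4.4 and its proof]{kalton}} If $M$ is uniformly discrete, then $\free M$ has the AP. If $M$ is also bounded, then $\free M\cong\ell_1(M\setminus\{x_0\})$.
\item \textup{\cite[Theorem 2.6]{dalet}} If $M$ is countable and proper, then $\free M$ has the MAP.
\item \textup{\cite[Theorem 3.1]{gk}} Every separable Banach space $X$ $1$-factors through $\free X$.
\end{enumerate}
\end{theorem}

The facts about $C_1$ in the next lemma are standard. The construction of the basis goes back to \cite{jrz,pelczynski}.

\begin{lemma}\label{lm:C1}
Let $X$ be a Banach space.
\begin{enumerate}[label=\textup{(\alph*)}]
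\item If $X$ is an $\ell_1$-sum of countably many finite-dimensional spaces, then $X\prec C_1$.
\item If $X\prec C_1$, then $X\oplus C_1\cong C_1$. If $C_1\prec X$, then $X\oplus C_1\cong X$.
\item There are finite metric spaces $F_n$ with $C_1\cong(\sum_n\free{F_n})_{\ell_1}$.
\item $C_1$ has a Schauder basis.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from the definition, as is $C_1\cong\ell_1(C_1)\cong C_1\oplus C_1$. If $C_1\cong X\oplus W$, then $C_1\cong\ell_1(X)\oplus\ell_1(W)\cong X\oplus C_1$. If $X\cong W\oplus C_1$, then $X\oplus C_1\cong X$. This is (b). By (a) and (b), if each $G_n$ $2$-factors through a finite-dimensional space $E_n$, then $(\sum_nE_n)_{\ell_1}\cong C_1$. We make two choices of $E_n$. Fix $G=G_n$.

Take contractions $U\colon G\to\free G$ and $V\colon\free G\to G$ with $VU=I$. There are a finite set $F\subseteq G$ and $U'\colon G\to\free F$ with $\nm{U'-U}\leq\frac13$. The operators $U'$ and $(VU')^{-1}V$ show that $G$ $2$-factors through $\free F$. This gives (c).

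Let $(x_i,x_i^*)_{i=1}^k$ be an Auerbach basis of $G$, and extend it $k$-periodically to $i\leq k^2$. Let $E$ be $\R^{k^2}$ with the norm $\nm t=\max_m\nm{\sum_{i\leq m}t_ix_i}$. The maps $x\mapsto(x_i^*(x)/k)_i$ and $t\mapsto\sum_it_ix_i$ have norms at most $2$ and $1$, so $G$ $2$-factors through $E$. The unit vectors are a monotone basis of $E$, and concatenating such bases gives a basis of the $\ell_1$-sum. This gives (d).
\end{proof}

For a set $A$, let $\Delta(A)\subseteq\ell_1(A)$ be the set of finitely supported probability vectors. By a \emph{partition of unity} on $T$ we mean a continuous map $\varphi=(\varphi_a)_{a\in A}\colon T\to\Delta(A)$ such that the sets $\{\varphi_a>0\}$ form a locally finite family. Since $T$ is paracompact, for every open cover $(U_a)_{a\in A}$ there is a partition of unity \emph{subordinate} to it, meaning that $\varphi_a=0$ outside $U_a$. We will often use the fact that the sum of a metric in $\cM^T$ and a continuous pseudometric belongs to $\cM^T$.

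\section{Arbitrary metrisable spaces}\label{sec:general}

In this section $T$ is any metrisable space. We begin with the lemma on which both of our perturbations rest. Its constants do not depend on the order of the partition of unity, which may be infinite.

\begin{lemma}\label{lm:partition}
Let $\varphi\colon T\to\Delta(A)$ be a partition of unity and let $\gamma\in(0,1)$. There is a continuous pseudometric $\sigma\leq1$ on $T$ with the following property. Whenever $t>0$ and $e\in\cM^T$ satisfies $e\geq t(\sigma-\frac14)$, there is $\mu\colon T\to\Delta(A)$ such that, for all $x,y\in T$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\supp\mu(x)\subseteq\supp\varphi(x)$ and $\nm{\mu(x)-\varphi(x)}_1\leq\gamma$;
\item $\nm{\mu(x)-\mu(y)}_1\leq\gamma\min(1,e(x,y)/t)$ if $\sigma(x,y)<1$.
\end{enumerate}
Moreover, $e(x,y)\geq\frac34t$ if $\sigma(x,y)=1$, so $\mu$ is Lipschitz with respect to $e$.
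\end{lemma}

\begin{proof}
Put $L=16/\gamma$ and $n(x)=|\supp\varphi(x)|$. The function $n$ is locally bounded. Gluing local bounds by a partition of unity, we obtain a continuous function $w\geq Ln$ on $T$. Set
\[
u=w\varphi\colon T\to\ell_1(A)\qquad\text{and}\qquad\sigma(x,y)=\min(1,\nm{u(x)-u(y)}_1).
\]
Let $t$ and $e$ be given. On replacing $e$ by $e/t$ we may assume that $t=1$. For $a\in A$ define
\[
v_a(x)=\inf\{u_a(z)+2e(x,z):z\in T,\ e(x,z)\leq\tfrac12\}.
\]
If $e(x,z)\leq\frac12$, then $\sigma(x,z)<1$, so $\nm{u(x)-u(z)}_1\leq e(x,z)+\frac14$. Therefore
\[
u_a(z)+2e(x,z)\geq u_a(x)+e(x,z)-\tfrac14 .
\]
Since $z=x$ is allowed in the infimum, it follows that
\begin{equation}\label{eq:uv}
\max(0,u_a(x)-\tfrac14)\leq v_a(x)\leq u_a(x),
\end{equation}
and that the infimum is unchanged if we only use points $z$ with $e(x,z)\leq\frac14$. When $e(x,y)\leq\frac14$, all these points are allowed in the definition of $v_a(y)$. By symmetry,
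\begin{equation}\label{eq:vlip}
|v_a(x)-v_a(y)|\leq2e(x,y)\qquad\text{if }e(x,y)\leq\tfrac14 .
\end{equation}

By \eqref{eq:uv}, $\supp v(x)\subseteq\supp\varphi(x)$ and $\nm{v(x)-u(x)}_1\leq n(x)/4\leq w(x)/(4L)$. In particular, $\nm{v(x)}_1\geq w(x)/2\geq Ln(x)/2$. Define $\mu(x)=v(x)/\nm{v(x)}_1$. We will use the inequality
\begin{equation}\label{eq:normalise}
\Bigl\lVert\frac{\xi}{\nm\xi}-\frac{\zeta}{\nm\zeta}\Bigr\rVert\leq\frac{2\nm{\xi-\zeta}}{\max(\nm\xi,\nm\zeta)},
\end{equation}
valid for nonzero vectors in any normed space. It gives $\nm{\mu(x)-\varphi(x)}_1\leq1/(2L)$, so (i) holds. If $e(x,y)\leq\frac14$, then \eqref{eq:vlip} and \eqref{eq:normalise} give
\[
\nm{\mu(x)-\mu(y)}_1\leq\frac{4(n(x)+n(y))e(x,y)}{L\max(n(x),n(y))/2}\leq\gamma e(x,y).
\]
If $e(x,y)>\frac14$ and $\sigma(x,y)<1$, then \eqref{eq:normalise}, applied to $u(x)$ and $u(y)$, gives $\nm{\varphi(x)-\varphi(y)}_1\leq2/L$. Hence $\nm{\mu(x)-\mu(y)}_1\leq3/L\leq\gamma/4$. This proves (ii). The last assertion follows from $e\geq t(\sigma-\frac14)$ and $\diam\Delta(A)\leq2$.
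\end{proof}

Our first application produces projections onto free spaces over uniformly discrete subsets.

\begin{definition}
Let $e\in\cM^T$ and $\eta\in(0,1)$. An \emph{$\eta$-smoothing} of $(T,e)$ is a triple $(s,A,\mu)$, where $0<s\leq\eta$, the set $A\subseteq T$ is uniformly discrete and $\mu\colon T\to\Delta(A)$ is Lipschitz, such that the following hold for the map $\psi(x)=\sum_{a}\mu_a(x)\delta_a\in\free{T,e}$:
\begin{enumerate}[label=(S\arabic*)]
\item $\mu_a(a)=1$ for $a\in A$, and $e(x,a)\leq2s$ whenever $\mu_a(x)>0$;
\item $\Lip(\psi)\leq1+\eta$;
\item $\nm{\psi(x)-\psi(y)}\leq\eta e(x,y)$ whenever $e(x,y)\leq s/2$.
\end{enumerate}
We write $\cS^T$ for the set of metrics that admit an $\eta$-smoothing for every $\eta\in(0,1)$.
\end{definition}

\begin{proposition}\label{prop:smoothing}
A typical metric belongs to $\cS^T$.
\end{proposition}

\begin{proof}
An $\eta$-smoothing is an $\eta'$-smoothing for $\eta'\geq\eta$. It is therefore enough to fix $\eta$ and show that the metrics with no $\eta$-smoothing form a porous set. Let $d\in\cM^T$ and $0<s\leq\eta$, and put $\gamma=\eta/8$ and $r=\gamma s$. Let $A$ be a maximal subset of $T$ whose distinct points are at $d$-distance at least $2r$. The open $d$-balls of radius $2r$ about the points of $A$ cover $T$. Take a subordinate partition of unity $\varphi$, and note that $\varphi_a(a)=1$ for $a\in A$. Let $\sigma$ be given by Lemma~\ref{lm:partition}, and set
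\[
\bar d=d+s\sigma .
\]
The ball of radius $\gamma s$ about $\bar d$ lies in the ball of radius $2s$ about $d$. We will show that every $e\in\cM^T$ with $\nm{e-\bar d}_\infty<r$ has an $\eta$-smoothing.

As $r\leq s/4$, Lemma~\ref{lm:partition} applies with $t=s$ and yields $\mu$. Distinct points of $A$ are at $e$-distance at least $r$. By (i) of the lemma, $\mu_a(a)=1$, and $\mu_a(x)>0$ implies $d(x,a)<2r$ and hence $e(x,a)\leq s+3r\leq2s$. So (S1) holds.

Suppose that $\sigma(x,y)<1$. We have $\psi(x)-\psi(y)=\sum_a(\mu_a(x)-\mu_a(y))(\delta_a-\delta_x)$, and $e(a,x)\leq2s+e(x,y)$ in each nonzero term. Thus
\[
\nm{\psi(x)-\psi(y)}\leq\gamma\min(1,e(x,y)/s)\,(2s+e(x,y))\leq3\gamma e(x,y).
\]
This case includes all pairs with $e(x,y)\leq s/2$, so (S3) holds.

Suppose that $\sigma(x,y)=1$. Then $e(x,y)\geq d(x,y)+s-r\geq\frac34s$. If $\mu_a(x)\mu_b(y)>0$, then
\[
e(a,b)\leq d(a,b)+s+r\leq d(x,y)+s+5r\leq e(x,y)+6r\leq(1+\eta)e(x,y).
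\]
Since $\psi(x)-\psi(y)=\sum_{a,b}\mu_a(x)\mu_b(y)(\delta_a-\delta_b)$, we get (S2).
\end{proof}

\begin{proposition}\label{prop:ap}
Let $e\in\cS^T$. Then $\free{T,e}$ has the AP, and it has the MAP if $e$ is proper. If $T$ is infinite and compact, then for every $\epsilon>0$ it has a finite-dimensional decomposition with constant less than $1+\epsilon$.
\end{proposition}

\begin{proof}
Take $2^{-k}$-smoothings $(s_k,A_k,\mu^k)$, with associated maps $\psi_k$. By (S1) and (S2), $P_k=\widehat\psi_k$ is a projection onto $\free{A_k,e}$ of norm at most $1+2^{-k}$, and $\nm{\psi_k(x)-\delta_x}\leq2s_k$ for all $x$. Hence $P_k\to I$ uniformly on compact sets. Each $\free{A_k,e}$ has the AP by Theorem~\ref{thm:known}(b). Composing $P_k$ with finite-rank operators on its range shows that $\free{T,e}$ has the AP. If $e$ is proper, then bounded subsets of $A_k$ are finite, so $\free{A_k,e}$ has the MAP by Theorem~\ref{thm:known}(c). The same argument with $(1+2^{-k})^{-1}P_k$ gives the MAP.

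If $T$ is compact, then each $P_k$ has finite rank, and we conclude by a standard argument (cf.\ \cite{johnson70}). Let $R$ be a projection onto a finite-dimensional subspace $E$. The operators $U_k=I+(P_k-I)R$ tend to $I$ in norm and agree with $P_k$ on $E$. So for large $k$ the operators $U_k^{-1}P_kU_k$ are finite-rank projections that fix $E$, and their norms tend to $1$. We can therefore choose finite-rank projections $R_n$ whose ranges $E_n$ increase strictly and have dense union, with $\prod_n\nm{R_n}<1+\epsilon$. On each $E_j$ the sequence $(R_nR_{n+1}\cdots R_m)_m$ is eventually constant. Its limit extends to a projection $Q_n$ onto $E_n$ of norm at most $\prod_m\nm{R_m}$. As $Q_n=R_nQ_{n+1}$, we have $Q_nQ_{n+1}=Q_{n+1}Q_n=Q_n$. Thus the $Q_n$ are the partial sum projections of the required decomposition.
\end{proof}

Our second application places a prescribed free space inside $\free{T,e}$. That generic metrics contain approximate small copies of all finite metric spaces is a familiar phenomenon \cite{rouyer,ishikiint}. We need the copies to come with projections. Call a nonempty finite or countable metric space $(F,\rho)$ \emph{$\theta$-normalised}, where $0<\theta\leq1$, if all its nonzero distances lie in $[\theta,1]$.

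\begin{definition}
Let $F$ be $\theta$-normalised and let $\gamma,s>0$. A \emph{$\gamma$-copy of $F$ at scale $s$} in $(T,e)$ is a pair of maps $j\colon F\to T$ and $\chi\colon T\to\conv\{\delta_i:i\in F\}\subseteq\free F$ such that
\begin{enumerate}[label=(C\arabic*)]
\item $\chi(j(i))=\delta_i$ for $i\in F$, $\Lip(j)\leq3s$ and $\Lip(\chi)\leq1/s$;
\item $\nm{\chi(x)-\chi(y)}\leq\gamma e(x,y)/s$ whenever $e(x,y)\leq\theta s/2$.
\end{enumerate}
\end{definition}

If there is such a copy, then $\free F$ $3$-factors through $\free{T,e}$ by means of $\widehat{\delta\circ j}$ and $\widehat\chi$.

\begin{lemma}\label{lm:copy}
Let $(F,\rho)$ be $\theta$-normalised.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $d\in\cM^T$, $s>0$ and $0<\gamma\leq\frac14$. Suppose that $j\colon F\to T$ is an injection onto a closed discrete set of $d$-diameter at most $\theta s/2$. Then there is $\bar d\in\cM^T$ with $\nm{\bar d-d}_\infty\leq2s$ such that $(T,e)$ contains a $\gamma$-copy of $F$ at scale $s$ whenever $e\in\cM^T$ and $\nm{e-\bar d}_\infty<\theta s/4$.
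\item Suppose that $F$ is finite and $T$ is not discrete, or that $T$ is not locally compact. Then for typical $e$, the space $(T,e)$ contains $\gamma$-copies of $F$ at arbitrarily small scales for every $\gamma>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\varphi$ be a partition of unity subordinate to the open sets $T\setminus j(F\setminus\{i\})$, $i\in F$. Then $\varphi_i(j(i))=1$. Let $\sigma$ be given by Lemma~\ref{lm:partition}, with $\theta\gamma$ in place of $\gamma$. The operator $B\colon\ell_1(F)\to\free F$, $B\xi=\sum_i\xi_i\delta_i$, has norm at most $1$, and $B(\Delta(F))$ has diameter at most $1$. Set
\[
\bar d(x,y)=d(x,y)+s\nm{B\varphi(x)-B\varphi(y)}+\theta s\sigma(x,y).
\]
Let $\nm{e-\bar d}_\infty<\theta s/4$. Take $\mu$ from Lemma~\ref{lm:partition} with $t=\theta s$, and put $\chi=B\mu$. Then $\chi(j(i))=\delta_i$, and for $i\neq i'$,
\[
e(j(i),j(i'))\leq\tfrac12\theta s+s\rho(i,i')+\theta s+\tfrac14\theta s\leq3s\rho(i,i').
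\]
If $\sigma(x,y)<1$, then $\nm{\chi(x)-\chi(y)}\leq\gamma e(x,y)/s$, which includes (C2). If $\sigma(x,y)=1$, then
\[
s\nm{\chi(x)-\chi(y)}\leq s\nm{B\varphi(x)-B\varphi(y)}+2\theta\gamma s\leq\bar d(x,y)-\tfrac12\theta s\leq e(x,y).
\]
So (C1) holds.

(ii) Every ball about a non-isolated point is infinite. Every closed ball about a point with no compact neighbourhood contains an infinite closed discrete set. So in both cases a map $j$ as in (i) exists for all $d$ and $s$. The ball of radius $\theta s/4$ about $\bar d$ lies in the ball of radius $3s$ about $d$. Hence, for each integer $k\geq4$, the metrics admitting no $\frac1k$-copy of $F$ at a scale $s\leq\frac1k$ form a porous set.
\end{proof}

\begin{proposition}\label{prop:containsC1}
If $T$ is not discrete, then $C_1\prec\free{T,e}$ for typical $e\in\cM^T$.
\end{proposition}

\begin{proof}
Let $F_n$ be as in Lemma~\ref{lm:C1}(c), rescaled to be $\theta_n$-normalised, and put $Z=(\sum_n\free{F_n})_{\ell_1}$ and $\gamma_n=2^{-n}/6$. A typical $e$ satisfies the conclusion of Lemma~\ref{lm:copy}(ii) for all the $F_n$. Choose inductively $\gamma_n$-copies $(j_n,\chi_n)$ of $F_n$ at scales $s_n$ with $s_{n+1}/\gamma_{n+1}\leq\theta_ns_n/2$. Then $\sum_ns_n<\infty$, and the intervals $I_n=(\theta_ns_n/2,\,s_n/\gamma_n)$ are pairwise disjoint.

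The map $g_n=s_n\chi_n$ is $1$-Lipschitz, is bounded by $s_n$, and has range of diameter at most $s_n$. Together with (C2), this gives
\begin{equation}\label{eq:offscale}
\nm{g_n(x)-g_n(y)}\leq\gamma_ne(x,y)\qquad\text{if }e(x,y)\notin I_n .
\end{equation}
Hence $g=(g_n)_n\colon T\to Z$ is $2$-Lipschitz. Let $J\colon Z\to\free{T,e}$ act on the $m$th summand as $J_m=s_m^{-1}\widehat{\delta\circ j_m}$. Then $\nm J\leq3$ and $\widehat g_mJ_m=I$. By (C1), the nonzero distances in $j_m(F_m)$ lie in $[\theta_ms_m,3s_m]\subseteq I_m$. So \eqref{eq:offscale} gives $\nm{\widehat g_nJ_m}\leq3\gamma_n$ for $n\neq m$. It follows that $\nm{\widehat gJ-I}\leq3\sum_n\gamma_n=\frac12$. Thus $\widehat gJ$ is invertible, and $Z\prec\free{T,e}$.
\end{proof}

\section{The locally compact case}\label{sec:lc}

The aim of this section is the following decomposition.

\begin{proposition}\label{prop:decomp}
Let $T$ be locally compact and metrisable. For typical $e\in\cM^T$ and every net $N$ in $(T,e)$, we have $\free{T,e}\cong\free{N,e}\oplus W$, where $W\prec Z$ for some $\ell_1$-sum $Z$ of finite-dimensional spaces. If $T$ is separable, then $Z$ has countably many summands.
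\end{proposition}

We first make local compactness uniform, by an argument like that of \cite[Theorem 1.1]{ishiki}.

\begin{lemma}\label{lm:ulc}
Let $T$ be locally compact and metrisable. For typical $e\in\cM^T$ there is $r>0$ such that all closed $e$-balls of radius $r$ are compact.
\end{lemma}

\begin{proof}
Take a partition of unity $\varphi$ subordinate to a cover by relatively compact open sets $U_a$. Given $d\in\cM^T$ and $r>0$, put $\bar d(x,y)=d(x,y)+r\nm{\varphi(x)-\varphi(y)}_1$. The ball of radius $r$ about $\bar d$ lies in the ball of radius $3r$ about $d$. If $\nm{e-\bar d}_\infty<r$ and $e(x,y)\leq r$, then $\nm{\varphi(x)-\varphi(y)}_1<2$. So $y$ lies in one of the finitely many sets $U_a$ with $\varphi_a(x)>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decomp}]
By Proposition~\ref{prop:smoothing} and Lemma~\ref{lm:ulc}, we may assume that $e\in\cS^T$ and that closed balls of radius $r$ are compact. Choose $2^{-n}$-smoothings $(s_n,A_n,\mu^n)$, $n\geq1$, with $s_1\leq r/4$ and $s_{n+1}\leq s_n/2$. Let $\psi_n$ be the associated maps and put $g_n=\psi_{n+1}-\psi_n$. By (S1),
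\[
\nm{g_n(x)}\leq4s_n\qquad\text{and}\qquad\delta_x-\psi_1(x)=\sum_ng_n(x).
\]
We claim that
\begin{equation}\label{eq:sum}
\sum_n\nm{g_n(x)-g_n(y)}\leq37e(x,y).
\end{equation}
Let $x\neq y$, and let $k$ be least with $s_k<2e(x,y)$. By (S3), the terms with $n\leq k-2$ contribute at most $2e(x,y)$. By (S2), the term with $n=k-1$, if present, is at most $3e(x,y)$. The other terms contribute at most $\sum_{n\geq k}8s_n\leq16s_k\leq32e(x,y)$. This proves \eqref{eq:sum}.

Next we localise. For $a\in A_1$ and $n\geq1$, let $E_{a,n}$ be the span of the $\delta_b$ with $b\in A_n\cup A_{n+1}$ and $e(a,b)\leq r$. It is finite-dimensional, because a uniformly discrete subset of a compact ball is finite. By (S1), $g_n(x)\in E_{a,n}$ whenever $\mu^1_a(x)>0$. So we can define
\[
g\colon T\to Z_0=\Bigl(\sum_{a,n}E_{a,n}\Bigr)_{\ell_1},\qquad g(x)=\bigl(\mu^1_a(x)g_n(x)\bigr)_{a,n}.
\]
This map is Lipschitz, since \eqref{eq:sum} gives
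\[
\nm{g(x)-g(y)}\leq37e(x,y)+8s_1\nm{\mu^1(x)-\mu^1(y)}_1 .
\]
If $\Sigma\colon Z_0\to\free{T,e}$ is the contraction that adds up the coordinates, then $\Sigma g=\delta-\psi_1$.

Now let $N$ be a net, whose distinct points are at distance at least $\theta>0$. Choose $\pi\colon A_1\to N$ with $R=\sup_ae(a,\pi(a))<\infty$, and put $\phi(x)=\sum_a\mu^1_a(x)\delta_{\pi(a)}$. Then $\nm{\phi(x)-\delta_x}\leq R+2s_1$. For $b\in N$ let $h_b(x)=\max(0,1-2e(x,b)/\theta)$. At most one $h_b$ is nonzero at any point, so $h=(h_b)_b\colon T\to\ell_1(N)$ is Lipschitz. Define
\[
\psi_0(x)=\phi(x)+\sum_{b\in N}h_b(x)(\delta_b-\phi(b)).
\]
Then
\[
\delta_x-\psi_0(x)=\Sigma g(x)+\sum_{a\in A_1}\mu^1_a(x)(\delta_a-\delta_{\pi(a)})-\sum_{b\in N}h_b(x)(\delta_b-\phi(b)).
\]
The right-hand side is a bounded operator applied to the Lipschitz map $(g,\mu^1,h)$ from $T$ into
\[
Z=Z_0\oplus_1\ell_1(A_1)\oplus_1\ell_1(N).
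\]
Hence $\psi_0$ is Lipschitz, and $I-\widehat\psi_0$ factors through $Z$. The values of $\psi_0$ are affine combinations of the $\delta_b$, $b\in N$, and $\psi_0(b)=\delta_b$ for $b\in N$. So $\widehat\psi_0$ is a projection onto $\free{N,e}$, and its kernel $W$ satisfies $W\prec Z$. Finally, $A_1$ and $N$ are countable if $T$ is separable.
\end{proof}

\section{Uniformly discrete spaces}\label{sec:ud}

The negative parts of our theorems follow from Lemma~\ref{lm:copy} and the next result.

\begin{proposition}\label{prop:ud}
For every $\lambda\geq1$ there is a countable, bounded, uniformly discrete metric space $Y$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\free Y$ fails the $\lambda$-BAP;
\item for every separable Banach space $Z$ there is a nonempty $F\subseteq Y$ such that $\free F$ does not $\lambda$-factor through $Z$.
\end{enumerate}
\end{proposition}

Spaces satisfying (i) are due to \cite{openai}, and we take the general design from there: a sequence of finite graphs is labelled by truncated distances to colour classes, equally labelled points are placed at a moderate distance, and operators are tested against slowly varying functions of the labels. In \cite{openai} the graphs are random, and a count of walks separates a large graph from a given finite set. For (ii) we must separate each graph from all the others, and we do this by means of expansion in products of finite groups. No result of \cite{openai} is used. The separability argument that then gives (ii) is that of Johnson and Szankowski \cite{js}.

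Let $\Gamma=\SL_3(\Z)$. Fix a finite symmetric generating set $S$ containing the identity, and let $|\alpha|$ be the word length. On any $\Gamma$-set put $\dist(x,y)=\inf\{|\alpha|:\alpha x=y\}\in[0,\infty]$. A closed ball of radius $n$ has at most $|S|^n$ points. For a prime $q$ let $H_q=\SL_3(\Z/q\Z)$, on which $\Gamma$ acts by left multiplication. Recall that $\Gamma$ maps onto every finite product of groups $H_q$ with distinct $q$.

By theorems of Kazhdan and Margulis (see \cite[Chapter 3]{lubotzky}), there is $\kappa>0$ such that $\sum_{s\in S}|sW\triangle W|\geq\kappa|W|$ whenever $H$ is a finite quotient of $\Gamma$ and $W\subseteq H$ has $|W|\leq|H|/2$. Applying this to the sets $\{|w|>t\}$ and integrating over $t>0$, we obtain
\begin{equation}\label{eq:expander}
\kappa\sum_{\xi\in H}|w(\xi)|\leq\sum_{s\in S}\sum_{\xi\in H}|w(s\xi)-w(\xi)|
\end{equation}
for every $w\colon H\to\R$ with $|\supp w|\leq|H|/2$.

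We now construct $Y$. Put $p=\lambda+1$, choose an integer $R>\max(4p,14p|S|/\kappa)$, and set $K=R^2$ and $D=2|S|^{2K}$. Choose a prime $q_0$ so large that $\{\alpha\in\Gamma:|\alpha|\leq2K\}$ maps injectively into $H_{q_0}$. Let $\Pi$ be the set of primes greater than $\max(q_0,D)$, and put
\[
Y_q=H_{q_0}\times H_q,\qquad Y=\bigsqcup_{q\in\Pi}Y_q,
\]
with the diagonal action of $\Gamma$. We write $x=(x',x'')$ for $x\in Y$.

For $q\in\Pi$, colour $H_q$ greedily with the colours $1,\dots,|S|^{2D}$, so that distinct points at distance at most $2D$ have different colours. Let $C_{q,i}$ be the set of points of colour $i$. The closed balls of radius $D$ about the points of $C_{q,i}$ are disjoint. Each has at least $D$ points, because the Cayley graph of $H_q$ is connected and $|H_q|\geq D$. Consequently,
\begin{equation}\label{eq:half}
|\{\xi\in H_q:\dist(\xi,C_{q,i})\leq2K\}|\leq|C_{q,i}|\,|S|^{2K}\leq\tfrac12|H_q| .
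\end{equation}
For $x\in Y_q$ put $h_i(x)=\min(2K,\dist(x'',C_{q,i}))$, where the distance to the empty set is infinite. For $x,y\in Y$ define
\begin{align*}
\tau(x,y)&=\max\bigl(\dist(x',y'),\ \max_i|h_i(x)-h_i(y)|\bigr),\\
\rho(x,y)&=\max\bigl(\tau(x,y),\ \min(R,\dist(x,y))\bigr).
\end{align*}
Then $\tau$ is a pseudometric, $\rho$ is a bounded integer-valued metric, and $\tau\leq\rho\leq\dist$. We equip $Y$ with $\rho$. The label $(x',(h_i(x))_i)$ takes only finitely many values. So there is a finite set $A\subseteq Y$ such that for each $x\in Y$ some $a(x)\in A$ satisfies $\tau(x,a(x))=0$, and hence $\rho(x,a(x))\leq R$. Fix a base point $x_0\in A$.

\begin{lemma}\label{lm:nomap}
Let $q\in\Pi$ satisfy $Y_q\cap A=\emptyset$, and put $M=Y\setminus Y_q$. There is no $p$-Lipschitz map $\psi\colon A\cup Y_q\to\free M$ such that $\nm{\psi(a)-\delta_a}\leq1$ for all $a\in A$.
\end{lemma}

\begin{proof}
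Suppose that $\psi$ exists. Then
\begin{equation}\label{eq:anchor}
\nm{\psi(x)-\delta_{a(x)}}\leq pR+1\leq2pR\qquad(x\in Y_q).
\end{equation}
We will build from $\psi$ an almost invariant function that violates \eqref{eq:expander}. For a Lipschitz map $g$ from $M$ to a Banach space and $m\in\free M$, write $\langle g,m\rangle=g(x_0)+\widehat g(m)$. This is linear in $g$ and $\Lip(g)$-Lipschitz in $m$, and $\langle g,\delta_y\rangle=g(y)$. Let $\mathbf 1_z$ denote the unit vectors of $\ell_1(M)$, and let $\Gamma$ act on $\ell_1(M)$ by $\alpha\mathbf 1_z=\mathbf 1_{\alpha z}$.

For $x\in Y_q$ put $M_x=\{y\in M:\dist(x',y')\leq K\}$. If $y\in M_x$, then by the choice of $q_0$ there is exactly one $\alpha\in\Gamma$ with $|\alpha|\leq2K$ and $\alpha y'=x'$, and it satisfies $|\alpha|\leq K$. Put $r_x(y)=\alpha y$. Uniqueness gives
\begin{align}
r_x(y)&=r_x(z)&&\text{if }y,z\in M_x\text{ and }\dist(y,z)\leq K,\label{eq:sheet}\\
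r_{sx}(y)&=s\,r_x(y)&&\text{if }s\in S\text{ and }y\in M_x\cap M_{sx}.\label{eq:equiv}
\end{align}
For a Lipschitz function $b\colon M\to\R$ that vanishes outside $M_x$, define $\Phi_xb\colon M\to\ell_1(M)$ to be $y\mapsto b(y)\mathbf 1_{r_x(y)}$ on $M_x$, and $0$ elsewhere. If $\rho(y,z)<R$, then $\dist(y,z)<R$, and \eqref{eq:sheet} shows that $\nm{\Phi_xb(y)-\Phi_xb(z)}_1=|b(y)-b(z)|$. Hence
\begin{equation}\label{eq:Phi}
\Lip(\Phi_xb)\leq\max\bigl(\Lip(b),\,2\nm b_\infty/R\bigr).
\end{equation}
For $x\in Y_q$ and $y\in M$ define
\[
b_x(y)=\max(0,1-\tau(x,y)/K),\qquad w_x=\langle\Phi_xb_x,\psi(x)\rangle\in\ell_1(M).
\]

First, we bound $\nm{w_x}_1$ from below. The sum of the coordinates of $w_x$ is $\langle b_x,\psi(x)\rangle$. Since $b_x(a(x))=1$ and $\Lip(b_x)\leq1/K$, \eqref{eq:anchor} gives
\begin{equation}\label{eq:mass}
\nm{w_x}_1\geq1-2pR/K\geq\tfrac12 .
\end{equation}

Second, we compare $w_x$ with $w_{sx}$ for $s\in S$. The function $b_{sx}$ vanishes outside $M_x\cap M_{sx}$. So \eqref{eq:equiv} gives $s^{-1}w_{sx}=\langle\Phi_xb_{sx},\psi(sx)\rangle$. By \eqref{eq:Phi} and $\rho(x,sx)\leq1$, this vector is within $2p/R$ of $\langle\Phi_xb_{sx},\psi(x)\rangle$. The function $b=b_{sx}-b_x$ satisfies $\nm b_\infty\leq1/K$ and $\Lip(b)\leq2/K$. By \eqref{eq:anchor} and \eqref{eq:Phi},
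\[
\nm{\langle\Phi_xb,\psi(x)\rangle}_1\leq\frac1K+\frac2K\cdot2pR\leq\frac{5p}R .
\]
Therefore
\begin{equation}\label{eq:invariant}
\nm{s^{-1}w_{sx}-w_x}_1\leq7p/R .
\end{equation}

Third, we locate the support of $w_x$. Let $z\in Y_l$, $l\in\Pi\setminus\{q\}$, satisfy $w_x(z)\neq0$. Then $z=r_x(y)$ for some $y$ with $\tau(x,y)<K$. So $z'=x'$ and $\tau(x,z)\leq\tau(x,y)+\dist(y,z)<2K$. If $i$ is the colour of $x''$, then $h_i(x)=0$, and hence $\dist(z'',C_{l,i})<2K$.

As a $\Gamma$-set, $\{(x,z)\in Y_q\times Y_l:x'=z'\}$ is the finite quotient $H_{q_0}\times H_q\times H_l$. By the last paragraph and \eqref{eq:half}, the function $(x,z)\mapsto w_x(z)$ on $Y_q\times Y_l$ is supported on at most half of this set. Apply \eqref{eq:expander} to it and sum over $l\in\Pi\setminus\{q\}$. With \eqref{eq:mass} and \eqref{eq:invariant}, this gives
\[
\frac\kappa2|Y_q|\leq\kappa\sum_{x\in Y_q}\nm{w_x}_1\leq\sum_{s\in S}\sum_{x\in Y_q}\nm{s^{-1}w_{sx}-w_x}_1\leq\frac{7p|S|}R|Y_q|,
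\]
contrary to the choice of $R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ud}]
(i) Suppose that $\free Y$ has the $\lambda$-BAP. A finite-rank operator on $\free Y$ can be approximated in norm by operators whose range lies in $\free B$ for some finite $B\supseteq A$. So there are such a set $B$ and an operator $Q\colon\free Y\to\free B$ with $\nm Q\leq p$ and $\nm{Q\delta_a-\delta_a}\leq1$ for $a\in A$. Choose $q$ with $Y_q\cap B=\emptyset$. The map $\psi(x)=Q\delta_x$ contradicts Lemma~\ref{lm:nomap}.

(ii) For each subset $\Lambda$ of the infinite set $\{q\in\Pi:Y_q\cap A=\emptyset\}$, put $F_\Lambda=A\cup\bigcup_{q\in\Lambda}Y_q$. Suppose that for every $\Lambda$ there are $U_\Lambda\colon\free{F_\Lambda}\to Z$ and $V_\Lambda\colon Z\to\free{F_\Lambda}$ with $V_\Lambda U_\Lambda=I$, $\nm{U_\Lambda}\leq1$ and $\nm{V_\Lambda}\leq\lambda$. There are uncountably many sets $\Lambda$, and $Z^A$ is separable. So there are $\Lambda\neq\Lambda'$ with $\nm{U_\Lambda\delta_a-U_{\Lambda'}\delta_a}\leq1/\lambda$ for all $a\in A$. By symmetry we may assume that there is $q\in\Lambda\setminus\Lambda'$. Then $F_{\Lambda'}\subseteq Y\setminus Y_q$, and the map $\psi(x)=V_{\Lambda'}U_\Lambda\delta_x$ contradicts Lemma~\ref{lm:nomap}.
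\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:ap}]
Parts (i) and (iii) follow from Propositions~\ref{prop:smoothing} and~\ref{prop:ap}. If $T$ is locally compact, then (ii) follows from Proposition~\ref{prop:decomp}. Indeed, an $\ell_1$-sum of finite-dimensional spaces has the MAP, so $W$ has the BAP.

Suppose that $T$ is not locally compact. By Proposition~\ref{prop:ud}(i) and rescaling, for each $n\in\N$ there is a $\theta_n$-normalised space $F_n$ such that $\free{F_n}$ fails the $3n$-BAP. By Lemma~\ref{lm:copy}(ii), for typical $d$ every $\free{F_n}$ $3$-factors through $\free{T,d}$. Then $\free{T,d}$ fails the $n$-BAP for every $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
(i) For typical $d$, Propositions~\ref{prop:containsC1} and~\ref{prop:decomp} and Lemma~\ref{lm:C1}(a) give $C_1\prec\free{T,d}$ and $\free{T,d}\cong\free{N,d}\oplus W$ with $W\prec C_1$. By Lemma~\ref{lm:C1}(b),
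\[
\free{T,d}\cong\free{T,d}\oplus C_1\cong\free{N,d}\oplus W\oplus C_1\cong\free{N,d}\oplus C_1 .
\]
The net $N$ is countable. If $d$ is bounded, then $\free{N,d}\prec C_1$ by Theorem~\ref{thm:known}(b). If $d$ is proper, then balls in $N$ are finite, and $\free{N,d}\prec C_1$ by Theorem~\ref{thm:known}(a). In both cases $\free{N,d}\oplus C_1\cong C_1$.

(ii) By Proposition~\ref{prop:ud}(ii), for each $n\in\N$ there is a $\theta_n$-normalised space $F_n$ such that $\free{F_n}$ does not $3n$-factor through $Z$. By Lemma~\ref{lm:copy}(ii), for typical $d$ every $\free{F_n}$ $3$-factors through $\free{T,d}$. Then $\free{T,d}$ does not $n$-factor through $Z$ for any $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
The space $T$ is separable and not discrete, and every $d\in\cM^T$ is proper. Combine Theorem~\ref{thm:iso}(i), Lemma~\ref{lm:C1}(d) and Propositions~\ref{prop:smoothing} and~\ref{prop:ap}.
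\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounded}]
The free space over a bounded net has the BAP by Theorem~\ref{thm:known}(b). So Theorem~\ref{thm:ap} gives everything except the noncompact case of (iii). In that case, use Proposition~\ref{prop:ud}(i) to choose a $\theta$-normalised space $F$ such that $\free F$ fails the $3\lambda$-BAP. As $T$ is not compact, $F$ injects onto a closed discrete subset of $T$. Take $d\in\cM^T$ with $d\leq\theta/2$. Lemma~\ref{lm:copy}(i), with $s=1$, provides an open ball in $\cM^T_b$ that misses $\cA^{T,\lambda}$.
\end{proof}

\begin{remark}
If $T$ is completely metrisable, then the complete metrics are residual, hence dense, in $\cM^T$ \cite[Theorem 1.4]{ishiki}. A porous set meets a dense subspace in a relatively porous set: move the centre of each hole into the subspace and halve its radius. So Theorems~\ref{thm:ap} and~\ref{thm:iso} also hold in the space of complete metrics, the setting proposed in \cite{tscd}.
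\end{remark}

\begin{remark}
Discrete spaces must be excluded from Theorem~\ref{thm:iso}. If $T$ is discrete, then adding a small constant to all nonzero distances shows that a typical metric is uniformly discrete. For countably infinite discrete $T$, the free space of a typical bounded metric is therefore isomorphic to $\ell_1$.
\end{remark}

\begin{remark}
For uncountable $T$, the exceptional set in Theorem~\ref{thm:compact} is dense by \cite{st}, so `$\sigma$-porous' cannot be improved to `porous'. We do not know whether the basis in that theorem can be chosen with constant arbitrarily close to $1$.
\end{remark}

\end{document}
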